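\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\expect}[1]{\mathbf E\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of superdiffusivity for the self-repelling Brownian polymer and for diffusion in the curl of the Gaussian free field in $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
T\'oth and Valk\'o proved that the variance of the two-dimensional \emph{self-repelling Brownian polymer}, and that of the \emph{diffusion in the curl of the Gaussian free field}, lies between constant multiples of $t\log\log t$ and $t\log t$, in the sense of Laplace transforms. We give a short, self-contained proof which treats the two models together and yields both bounds at every fixed large time.

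The product rule and It\^o's formula produce about $\log\log t$ explicit, almost orthogonal martingales, each correlated with the displacement. The lower bound then follows from Schwarz's inequality. No Fock space, generator or variational formula is used.
\end{abstract}

\section{Introduction}
\label{s:intro}

This note concerns two random motions in the plane:
\begin{itemize}
\item
the \emph{self-repelling Brownian polymer} (SRBP), which drifts down the gradient of its own smoothed occupation measure;
\item
the \emph{diffusion in the curl of the Gaussian free field} (DCGF), which is carried by a frozen incompressible random flow.
\end{itemize}
T\'oth and Valk\'o \cite{tv} showed that both are superdiffusive, with variance at least of order $t\log\log t$ and at most of order $t\log t$ in the sense of Laplace transforms. Our purpose is to give a simpler proof of their theorem.

The SRBP goes back to \cite{nrw}, \cite{dr}, and its lattice version to \cite{app}. Its stationary Gaussian environment was found in \cite{ttv} and \cite{htv}, where $d=1$ and $d\ge3$ are studied. In $d=2$, Cannizzaro and Giles \cite{cg} proved an invariance principle when the coupling constant is sent to zero with the scale. At fixed coupling we know of no proof of superdiffusivity other than the original one.

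Much more is known about the DCGF. The order $t(\log t)^{1/2}$ predicted in \cite{tv} was obtained up to powers of $\log\log t$ in \cite{cht}, by iterating the resolvent method. Scale-by-scale homogenization then gave the sharp order in real time \cite{cmow} (see \cite{mow} for a streamlined version) and a central limit theorem \cite{abk}. These results are sharper than the one proved here. They rest on considerably longer inductive arguments and do not cover the SRBP.

The proof in \cite{tv} follows the resolvent method of \cite{lqsy}. The generator of the environment process is represented on Fock space, and a variational formula is restricted to the first chaos. This leaves a singular double integral in Fourier variables, which is estimated separately for each model. For the SRBP, the domain of integration has to be split and a cancellation extracted near the singularity.

We replace these steps by an algebraic observation. Let $\eta$ be a vector field which is either rotation free or divergence free, and let $(\mu-\Delta)u=\eta$. Then $(\eta\cdot\nabla)u$ is the divergence of a \emph{fixed quadratic polynomial in $\sqrt\mu\,u$ and $\nabla u$}. For each $\mu>0$ this gives a martingale whose covariance with the displacement is known exactly. The martingales belonging to $\mu=\exp(-2^k)$ are almost orthogonal, and $\log\log t$ counts those $k$ for which $\mu\ge1/t$. Only two elementary radial integrals have to be estimated.

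The rest of the Introduction fixes the notation and the models and states the result. In section \ref{s:martingales} we construct the martingales. In section \ref{s:computations} we sum them over scales and prove the two lemmas used on the way. The appendix (section \ref{s:appendix}) proves stationarity of the environment in the form we need, so that nothing beyond textbook material is quoted.

\subsection{Notation}
\label{ss:notation}

As in \cite{tv}, $V:\R^2\to\R$ is smooth, spherically symmetric and rapidly decaying, with $\int V>0$ and $\hat V(p)=\int e^{ip\cdot x}V(x)\,dx\ge0$. Thus
\begin{equation}
\label{V}
V(x)=\int_{\R^2}\cos(p\cdot x)\,\nu(dp),
\end{equation}
where $\nu(dp)=(2\pi)^{-2}\hat V(p)\,dp$. The measure $\nu$ is finite and has moments of all orders. Its density is bounded, and is bounded away from zero near the origin.

A \emph{current} is a pair $w=(w_1,w_2)$ of $\R^2$-valued fields, and $\Div w=\partial_1w_1+\partial_2w_2$. If $u$ is a vector field, then $\nabla u=(\partial_1u,\partial_2u)$ is a current and $\Div\nabla u=\Delta u$. We write $\norm{Y}^2=\mathbf E\abs{Y}^2$. The letters $c,C$ denote positive finite constants which depend only on $V$ and may change from line to line.

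\subsection{The two processes}
\label{ss:processes}

Define a number $\kappa$ and unit vectors $n(p)$, $p\ne0$, by
\begin{align*}
\text{SRBP:}&\qquad \kappa=1,\qquad n(p)=(p_1,p_2)/\abs p,\\
\text{DCGF:}&\qquad \kappa=0,\qquad n(p)=(p_2,-p_1)/\abs p.
\end{align*}
Let $F$ be the centred Gaussian vector field with covariances
\begin{equation}
\label{F}
\expect{F_k(x)F_l(y)}=\int_{\R^2}\cos\big(p\cdot(x-y)\big)\,n_k(p)\,n_l(p)\,\nu(dp),
\end{equation}
and call its law $\pi$. This is the gradient (SRBP) or the curl (DCGF) of the mollified Gaussian free field. Almost surely $F$ is smooth, and $F$ and its derivatives grow at most linearly.

Let $B$ be a standard planar Brownian motion independent of $F$. The displacement $X$ and the environment $\eta$ are defined by
\begin{align}
\label{X}
X(t)&=\sqrt2\,B(t)+\int_0^t\eta(s,0)\,ds,\\
\label{eta}
\eta(t,x)&=F(X(t)+x)-\kappa\int_0^t\nabla V\big(X(t)+x-X(s)\big)\,ds.
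\end{align}
Since $\nabla V$ is bounded and Lipschitz, Picard iteration gives a unique global solution for every continuous driving path.

\subsection{The environment process}
\label{ss:environment}

The field $\eta(t,\cdot)$ is rotation free for the SRBP and divergence free for the DCGF. Its stationarity is well known \cite{htv}, \cite{klo}. We use the fact that stationarity persists when the noise is frozen. This comes from Liouville's theorem, as shown in the appendix.

\begin{lemma}
\label{lem:invariance}
For every $t\ge0$, the field $\eta(t,\cdot)$ has law $\pi$ and is independent of the whole path $B$.
\end{lemma}

\subsection{The bounds}
\label{ss:results}

Put $E(t)=\mathbf E\abs{X(t)}^2$ and $\hat E(\lambda)=\int_0^\infty e^{-\lambda t}E(t)\,dt$.

\begin{theorem}
\label{thm:main}
For both the SRBP and the DCGF, with initial environment distributed according to $\pi$,
\begin{equation}
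\label{real_time}
c\,t\log\log t\le E(t)\le C\,t\log t,
\qquad t\ge e,
\end{equation}
and
\begin{equation}
\label{laplace}
c\,\lambda^{-2}\log\abs{\log\lambda}\le\hat E(\lambda)\le C\,\lambda^{-2}\big(1+\abs{\log\lambda}\big),
\qquad 0<\lambda<1.
\end{equation}
\end{theorem}

\noindent
{\bf Remarks:}
(1)
The bounds \eqref{laplace} are Theorem 1 of \cite{tv}. There the upper bound is printed with $\abs{\log\lambda}$ in place of $1+\abs{\log\lambda}$. The two forms are equivalent on $(0,\lambda_0]$ for every $\lambda_0<1$. Near $\lambda=1$ the extra term is necessary, since $\hat E(\lambda)\ge\hat E(1)>0$.
\\
(2)
In \cite{tv} the bounds \eqref{real_time} are stated only subject to a Tauberian inversion. For the SRBP, the lower bound at fixed time appears to be new. We do not treat the anisotropic model of \cite[Theorem 2]{tv}.

\bigskip

Several ingredients are borrowed. Testing with a linear functional of the environment is the idea of \cite{tv}, following \cite{lqsy}, and our sum over scales has a Fourier multiplier of the same shape as their test function. The decomposition into forward and backward martingales is due to Lyons and Zheng \cite{lz}, and its use for upper bounds is standard \cite{klo}. Bounding a variance from below by correlating with a stochastic integral is the mechanism behind the Cram\'er--Rao proofs of thermodynamic uncertainty relations \cite{hv}, \cite{ds}. Our contribution is the explicit family of martingales \eqref{W} and its almost orthogonality.

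\section{Forward and backward martingales}
\label{s:martingales}

\subsection{Fields and integrals}
\label{ss:fields}

For $\mu>0$ let $g_\mu$ be the kernel of $(\mu-\Delta)^{-1}$ on $\R^2$. It is even, integrable and exponentially decaying. Define
\[
u_\mu(t,\cdot)=g_\mu*\eta(t,\cdot),
\qquad
\xi_\mu=\big(\sqrt\mu\,u_\mu,\ \partial_1u_\mu,\ \partial_2u_\mu\big)\in\R^6 .
\]
A field written with its time argument alone is evaluated at $x=0$, after any differentiation. By Lemma \ref{lem:invariance}, at each fixed time these fields are centred and jointly Gaussian, and \eqref{F} gives
\begin{equation}
\label{L}
\expect{\eta(t)\cdot u_\mu(t)}=\norm{\xi_\mu(t)}^2=\int_{\R^2}\frac{\nu(dp)}{\mu+\abs p^2}=:L(\mu).
\end{equation}

By \eqref{eta} we have $u_\mu(t,x)=H(t,X(t)+x)$, where
\[
H(t,y)=(g_\mu*F)(y)-\kappa\int_0^t\nabla(g_\mu*V)(y-X(s))\,ds.
\]
The field $H$ is adapted to $\cF_t=\sigma(F,\,B(s):s\le t)$. It is smooth in $y$, and it and its $y$-derivatives are $C^1$ in $t$, so It\^o's formula applies. Moreover $\partial_tH(t,X(t))=-\kappa\nabla(g_\mu*V)(0)=0$, because $g_\mu*V$ is even. Hence, in both models,
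\begin{equation}
\label{ito}
du_\mu(t)=\sqrt2\sum_{j=1}^2\partial_ju_\mu(t)\,dB_j(t)+\big(\Delta u_\mu+(\eta\cdot\nabla)u_\mu\big)(t)\,dt.
\end{equation}

Let $w$ be a current whose coordinates are polynomials in $\xi_\mu$. Set
\[
I_t(w)=\frac1{\sqrt2}\sum_{j=1}^2\int_0^tw_j(s)\,dB_j(s),
\]
and let $I^*_t(w)$ be the corresponding backward integral, that is, the limit in probability of the Riemann sums with $w$ taken at right endpoints. The difference of the two is a quadratic covariation. By It\^o's formula, the martingale part of $w_j(t)$ is $\sqrt2\sum_k\int_0^t\partial_kw_j(s)\,dB_k(s)$. Therefore
\begin{equation}
\label{fb}
I^*_t(w)-I_t(w)=\int_0^t\Div w(s)\,ds.
\end{equation}

The backward integral is an It\^o integral in reversed time. Indeed, consider the decreasing family
\[
\cG_s=\sigma\big(\eta(r,\cdot),\ B(r)-B(s):\ r\ge s\big).
\]
Restarting \eqref{X}--\eqref{eta} at time $s$ shows that $\cG_s$ is generated by $\eta(s,\cdot)$ and the increments of $B$ after time $s$. By Lemma \ref{lem:invariance} it is independent of $(B(r))_{r\le s}$. So $r\mapsto B(t)-B(t-r)$, $0\le r\le t$, is a Brownian motion in the filtration $(\cG_{t-r})$, and $w(t-r)$ is adapted to this filtration. Together with stationarity this gives
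\begin{equation}
\label{isometry}
\expect{I^*_t(w)\,\big|\,\eta(t,\cdot)}=0,
\qquad
\norm{I^*_t(w)}^2=\norm{I_t(w)}^2=\frac t2\,\norm{w(0)}^2.
\end{equation}

An upper bound follows at once. Insert $\eta=\mu u_\mu-\Delta u_\mu$ with $\mu=1/t$ into \eqref{X} and use \eqref{fb}:
\[
X(t)=\sqrt2\,B(t)+\frac1t\int_0^tu_\mu(s)\,ds+I_t(\nabla u_\mu)-I^*_t(\nabla u_\mu).
\]
By \eqref{L} and \eqref{isometry}, each of the last three terms has norm at most $\sqrt{tL(1/t)}$. Thus
\begin{equation}
\label{upper}
\sqrt{E(t)}\le2\sqrt t+3\sqrt{tL(1/t)},
\qquad t>0.
\end{equation}

\subsection{The test martingales}
\label{ss:test}

The lower bound rests on the following identity, proved in subsection \ref{ss:proofs}.

\begin{lemma}
\label{lem:divergence}
In each model there is a homogeneous quadratic polynomial $Q:\R^6\to\R^2\times\R^2$, not depending on $\mu$, such that
\[
(\eta\cdot\nabla)u_\mu=\Div Q(\xi_\mu).
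\]
\end{lemma}

Let $q_\mu=Q(\xi_\mu)-\mathbf E\,Q(\xi_\mu)$. The subtracted mean is constant in space and time, so the drift in \eqref{ito} is $\Div(\nabla u_\mu+q_\mu)$. By \eqref{fb},
\[
u_\mu(t)-u_\mu(0)=2I_t(\nabla u_\mu)+I^*_t(\nabla u_\mu+q_\mu)-I_t(\nabla u_\mu+q_\mu).
\]
We collect the forward terms on one side and the backward terms on the other:
\begin{equation}
\label{W}
W_\mu(t):=u_\mu(0)+I_t(\nabla u_\mu-q_\mu)\ =\ u_\mu(t)-I^*_t(\nabla u_\mu+q_\mu).
\end{equation}
The first expression shows that $W_\mu$ is a square integrable $(\cF_t)$-martingale. The second shows, by \eqref{isometry}, that the conditional expectation of $W_\mu(s)$ given $\eta(s,\cdot)$ is $u_\mu(s)$. Using these two facts in turn, for $s\le t$,
\[
\expect{\eta(s)\cdot W_\mu(t)}=\expect{\eta(s)\cdot W_\mu(s)}=\expect{\eta(s)\cdot u_\mu(s)}=L(\mu).
\]
Also $\expect{B(t)\cdot W_\mu(t)}=0$, since $u_\mu(0)$ is independent of $B$ and the integrand $\nabla u_\mu-q_\mu$ is centred. Now \eqref{X} yields the exact formula
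\begin{equation}
\label{correlation}
\expect{X(t)\cdot W_\mu(t)}=t\,L(\mu).
\end{equation}

\section{Computations}
\label{s:computations}

\subsection{Summation over scales}
\label{ss:summation}

The point of the next lemma, also proved in subsection \ref{ss:proofs}, is that the bound \eqref{covariance} does not involve the smaller parameter $\mu'$.

\begin{lemma}
\label{lem:covariance}
If $0<1/t\le\mu'\le\mu\le1/e$, then
\begin{gather}
\label{L_bounds}
c\abs{\log\mu}\le L(\mu)\le C\abs{\log\mu},\\
\label{covariance}
\abs{\expect{W_\mu(t)\cdot W_{\mu'}(t)}}\le C\,t\abs{\log\mu}^2.
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ge e$, and let $N$ be the number of integers $k\ge0$ with $2^k\le\log t$. Then $N\ge1$ and $N\ge\log\log t$. Put
\[
\mu_k=\exp(-2^k),
\qquad
W=\sum_{k=0}^{N-1}2^{-k}\,W_{\mu_k}(t).
\]
All these $\mu_k$ lie in $[1/t,1/e]$. By \eqref{correlation} and Lemma \ref{lem:covariance},
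\[
\expect{X(t)\cdot W}\ge c\,tN,
\qquad
\norm W^2\le C\,t\sum_{k,l=0}^{N-1}2^{-\abs{k-l}}\le 3C\,tN,
\]
where we used $2^{-k-l}\,4^{\min(k,l)}=2^{-\abs{k-l}}$. Schwarz's inequality gives
\[
E(t)\ge\frac{\big(\expect{X(t)\cdot W}\big)^2}{\norm W^2}\ge c\,tN\ge c\,t\log\log t.
\]
Since $L$ is decreasing, \eqref{upper} and \eqref{L_bounds} give $E(t)\le Ct\log(e+t)$ for all $t>0$. This proves \eqref{real_time}.

For $0<\lambda<1$ we have $\log(e+t)\le\log(e+\lambda t)+\abs{\log\lambda}$, and integration gives the upper bound in \eqref{laplace}. The lower bound is trivial for $1/e<\lambda<1$, where its left hand side is negative. For $\lambda\le1/e$,
\[
\hat E(\lambda)\ge c\log\abs{\log\lambda}\int_{1/\lambda}^\infty te^{-\lambda t}\,dt=\frac{2c}{e}\,\lambda^{-2}\log\abs{\log\lambda}.
\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:divergence} and \ref{lem:covariance}}
\label{ss:proofs}

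\begin{proof}[Proof of Lemma \ref{lem:divergence}]
Write $u=u_\mu$ and $\xi_\mu=(z^0,z^1,z^2)$, so that $z^0=\sqrt\mu\,u$ and $z^j=\partial_ju$ for $j=1,2$. Since $\eta=\mu u-\partial_1z^1-\partial_2z^2$, the product rule gives
\[
(\eta\cdot\nabla)u=\sum_{m=0}^2(z^m\cdot\nabla)z^m-\sum_{j=1}^2\partial_j\big((z^j\cdot\nabla)u\big).
\]
The second sum has the required form, because $(z^j\cdot\nabla)u=z^j_1\,z^1+z^j_2\,z^2$. In the first sum, each field $z=z^m$ inherits from $\eta$ the property of being rotation free (SRBP) or divergence free (DCGF). So the classical conservation forms of the Burgers and Euler nonlinearities apply:
\[
\text{SRBP:}\quad(z\cdot\nabla)z=\tfrac12\nabla\abs z^2,
\qquad\quad
\text{DCGF:}\quad(z\cdot\nabla)z=\partial_1(z_1z)+\partial_2(z_2z).
\]
Both right hand sides are divergences of fixed quadratic polynomials in $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:covariance}]
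The measure $\nu$ is finite and has bounded density, so in polar coordinates
\[
L(\mu)\le\rho:=\int_{\R^2}\frac{\nu(dp)}{\abs p\sqrt{\mu+\abs p^2}}
\le C+C\int_0^1\frac{dr}{\sqrt{\mu+r^2}}\le C\abs{\log\mu}.
\]
The density is bounded below on a disc of some radius $\delta\le1$. Hence $L(\mu)\ge c\log(1+\delta^2/\mu)\ge c\,\delta^2\abs{\log\mu}$, and \eqref{L_bounds} follows.

Each coordinate of $\xi_\mu$ is obtained from a coordinate of $\eta$ by one of the Fourier multipliers $\sqrt\mu/(\mu+\abs p^2)$ and $ip_j/(\mu+\abs p^2)$. These have modulus at most $(\mu+\abs p^2)^{-1/2}$, and those for $\mu'$ have modulus at most $1/\abs p$. By \eqref{F}, every covariance between a coordinate of $\xi_\mu(0)$ and a coordinate of $\xi_{\mu'}(0)$ is therefore at most $\rho$ in modulus.

The first expression in \eqref{W}, It\^o's isometry and stationarity give
\[
\expect{W_\mu(t)\cdot W_{\mu'}(t)}
=\expect{u_\mu\cdot u_{\mu'}}+\frac t2\,\expect{(\nabla u_\mu-q_\mu)\cdot(\nabla u_{\mu'}-q_{\mu'})},
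\]
with all fields on the right taken at time $0$ and position $0$. The first term has modulus at most $2\rho/\sqrt{\mu\mu'}\le2t\rho$. For the second, recall that centred jointly Gaussian variables have vanishing third moments and satisfy
\[
\Cov(Y_1Y_2,\,Z_1Z_2)=\expect{Y_1Z_1}\expect{Y_2Z_2}+\expect{Y_1Z_2}\expect{Y_2Z_1}.
\]
As $Q$ has fixed coefficients, the second term has modulus at most $Ct(\rho+\rho^2)$. Since $\abs{\log\mu}\ge1$, this proves \eqref{covariance}.
\end{proof}

\section{Appendix: Stationarity with frozen noise}
\label{s:appendix}

Here we prove Lemma \ref{lem:invariance}. Writing a self-repelling diffusion in terms of its Fourier modes is a device used in \cite{bcg} and \cite{bg}.

Replace $\sqrt2\,B$ in \eqref{X} by a deterministic continuous path $b$ with $b(0)=0$. Since $F$ and $B$ are independent, it suffices to show that $\eta(t,\cdot)$ has the law of $F$ for every such $b$.

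\bigskip
\noindent
{\bf Finitely many modes:}
Suppose first that $b$ is $C^1$, and that $V$ and $F$ are given by \eqref{V} and \eqref{F} with $\nu$ a finite sum of point masses $a_j^2$ at points $p_j\in\R^2\setminus\{0\}$. Put $n_j=n(p_j)$ and note that $\kappa p_j=(p_j\cdot n_j)n_j$ in both models. Equation \eqref{eta} reads $\partial_t\eta=(\dot X\cdot\nabla)\eta-\kappa\nabla V$ with $\eta(0,\cdot)=F$. Its solution is
\[
\eta(t,x)=\sum_ja_j\big(\alpha_j(t)\cos(p_j\cdot x)+\beta_j(t)\sin(p_j\cdot x)\big)\,n_j,
\]
where the $\alpha_j(0),\beta_j(0)$ are independent standard Gaussians and
\[
\dot\alpha_j=(p_j\cdot\dot X)\beta_j,
\qquad
\dot\beta_j=-(p_j\cdot\dot X)\alpha_j+a_j(p_j\cdot n_j),
\qquad
\dot X=\dot b+\sum_ia_i\alpha_in_i.
\]
The divergence of this vector field in the variables $(\alpha,\beta)$ is
\[
\sum_ja_j(p_j\cdot n_j)\beta_j=\frac{d}{dt}\,\frac12\sum_j(\alpha_j^2+\beta_j^2).
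\]
By Liouville's theorem, the Jacobian of the flow multiplied by the Gaussian density $\exp\big(-\frac12\sum_j(\alpha_j^2+\beta_j^2)\big)$ is constant along trajectories. Thus the flow preserves the standard Gaussian measure, as required.

\bigskip
\noindent
{\bf Passing to the limit:}
In general, choose $C^1$ paths $b^m\to b$, locally uniformly, with $b^m(0)=0$. Choose also finitely supported measures $\nu^m$ on $\R^2\setminus\{0\}$ which converge weakly to $\nu$ and have bounded second moments. Let $V^m,F^m,X^m,\eta^m$ be the corresponding objects.

Then $\nabla V^m\to\nabla V$ locally uniformly. The covariances of the Gaussian fields $F^m$ converge to those of $F$, and $\norm{F^m(x)-F^m(y)}\le C\abs{x-y}$. By Kolmogorov's criterion, $F^m\to F$ in law for the locally uniform topology. By Skorokhod's theorem we may assume that this convergence holds almost surely.

The limits $F$ and $\nabla V$ are locally Lipschitz. Gronwall's inequality, applied up to the first time at which $\abs{X^m-X}=1$, therefore gives $X^m\to X$ uniformly on $[0,t]$. By \eqref{eta}, $\eta^m(t,x)\to\eta(t,x)$ for every $x$. Since $\eta^m(t,\cdot)$ has the law of $F^m$, the limit $\eta(t,\cdot)$ has the law of $F$.
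\qed

\end{document}
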